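\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\def\La{\Lambda}\def\Om{\Omega}\def\om{\omega}\def\al{\alpha}
\def\vfi{\varphi}\def\bfi{\bar\varphi}\def\ep{\epsilon}
\def\la{\lambda}\def\ka{\kappa}\def\de{\delta}\def\Ga{\Gamma}
\newcommand{\bR}{\mathbb R}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\cT}{\mathcal T}
\newcommand{\comp}{\,\bar\circ\,}

\begin{document}
\title{The caricature of a singular curvature flow\\ with arbitrary anisotropy and arbitrary data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

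\noindent{\bf Abstract.}
We study the equation $\La_t=\partial_s\,\partial J(\La_s+s)$ on the circle, a model of the singular curvature flow. Mucha and Rybka showed that its solutions are almost classical when $J$ corresponds to a square and the data have finitely many facets. We treat every convex $J$ with the natural periodicity, and the largest possible class of data, which contains all distributions. At every positive time the velocity has bounded variation and the equation holds pointwise outside a countable set. We determine the convexification time of each solution up to an absolute additive constant, and we find the optimal rate of convergence to the minimal solution. The main tool is a total variation estimate for linear parabolic equations which needs no ellipticity bounds.

\bigskip\noindent{\bf keywords:} singular parabolic equations, singular curvature flow, almost classical solutions, facet formation, convexification

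\section{Introduction}

When the surface energy of a planar crystal is merely convex, its curvature flow creates flat pieces, called facets, whose speed is nonlocal. To separate this effect from the geometry, Mucha and Rybka \cite{MR1} proposed the model
\begin{equation}\label{eq}
\La_t\in\frac{\partial}{\partial s}\,\partial J(\La_s+s)\quad\hbox{in }S\times(0,\infty),\qquad S=\bR/2\pi\mathbb Z.
\end{equation}
Here $\vfi=\La_s+s$ plays the role of the angle of the normal. We assume only that
\begin{equation}\label{H}
J:\bR\to\bR\ \hbox{ is convex and }\ \partial J(p+2\pi)=\partial J(p)+2\pi .
\end{equation}
Thus $J'$ may have intervals of constancy, a dense set of jumps and a Cantor part. The function of \cite{MR1}, continued periodically from one range of angles, has $J'=k\pi/2$ on $(k\frac\pi2-\frac\pi4,k\frac\pi2+\frac\pi4)$. We call it {\it the square}.

The main result of \cite{MR1}, Theorem 2.2 there, concerns the square and J-regular data. This means that the initial angle has bounded variation and meets the corners of $J$ in finitely many intervals or points. The solution is then {\it almost classical}: the flux is an explicit composition $\partial J\comp\vfi$, and the equation holds pointwise outside a small set. It is also shown there that such a solution becomes convex and approaches a special solution, called minimal. No bound on the convexification time and no rate are given. The analysis for general $J$ is left open in the Appendix of \cite{MR1}.

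Later work on $u_t=L(u_x)_x$ restricts either the nonlinearity or the data. The total variation flow was described by Kielak, Mucha and Rybka \cite{KMR} and by Bonforte and Figalli \cite{BF}. Matusik and Rybka \cite{MaR} took $L(p)=\operatorname{sgn}(p+1)+\operatorname{sgn}(p-1)$ and $BV$ data, and proved that at almost every time only finitely many facets have nonzero curvature. {\L}asica \cite{La} treated $L(p)=p+c\operatorname{sgn}p$ with $L^2$ data. The closest result is that of Mucha and Rybka \cite{MR2}. It allows every monotone $L$, but solutions are shown to be almost classical only for convex data.

We remove both restrictions at once. These proofs of pointwise regularity rely on the facets being finitely many, or ordered, and in our setting they are neither. We show instead that the velocity $\La_t$ instantly acquires bounded variation, with a bound independent of $J$. Since $\vfi_t=(J'(\vfi))_{ss}$, this says that $\vfi_t$ is a finite measure. Classical regularizing effects of this type require homogeneity or another structural condition on the nonlinearity, see B\'enilan and Crandall \cite{BC} and Crandall and Pierre \cite{CP}. Our argument needs none, but it is one-dimensional. It follows the components of the superlevel sets of the velocity.

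We borrow several known ideas. Reading off the speed of a facet from the minimal section of a subdifferential goes back to Fukui and Giga \cite{FG}, see also \cite{La}. The regularization and the semi-discretization follow \cite{MR1}. The contraction in Lemma \ref{l-semi} is of Brezis--Strauss type \cite{BS}. We also use Angenent's theorem on zeros \cite{An}, and a version of the usual parameterization of convex curves by the angle.

The results are stated in Section \ref{s2}. Section \ref{s3} deals with existence, Section \ref{s4} with the estimates of the velocity, and Section \ref{s5} with the behavior of solutions. The Appendix contains examples showing optimality, and an application to the Dirichlet problem of \cite{MR2}.

\section{The main results}\label{s2}

Throughout, $C$ denotes absolute constants, which depend neither on $J$ nor on the data. We write $\|\cdot\|_p$ for the norm of $L^p(S)$, $\TV$ for the essential total variation over $S$, and $\hat f_n=\frac1{2\pi}\int_Sfe^{-ins}ds$.

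Adding a linear function to $J$ does not change (\ref{eq}), so we assume that
$$g(p)=J(p)-\tfrac12p^2\quad\hbox{is $2\pi$-periodic.}$$
Averaging the inequality $g'(q)\ge g'(p)-(q-p)$ over $q\in(p,p+2\pi)$ gives $g'\le\pi$, and similarly $g'\ge-\pi$. Hence
\begin{equation}\label{pi}
|\om-p|\le\pi\qquad\hbox{whenever }\om\in\partial J(p).
\end{equation}
A {\it selection} of $\partial J(\vfi)$ is a measurable function $\Om$ such that $\Om-s$ is $2\pi$-periodic and $\Om\in\partial J(\vfi)$ a.e.

\begin{definition}
A {\it weak solution} of (\ref{eq}) is a function $\La\in L^2_{loc}(0,\infty;H^1(S))$ with $\La_t\in L^2_{loc}(0,\infty;H^{-1}(S))$ such that, for a.e.\ $t$, we have $\La_t=\Om_s$ for a selection $\Om$ of $\partial J(\La_s+s)$. It has the {\it initial datum} $c=(c_n)_{n\in\mathbb Z}$ if $\hat\La_n(t)\to c_n$ as $t\to0^+$ for every $n$.
\end{definition}

Let $\cT$ be the set of sequences with $c_{-n}=\bar c_n$ and $\log^+|c_n|=o(n^2)$. We identify a real function or distribution $\La_0$ with its Fourier coefficients, which belong to $\cT$.

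\begin{theorem}\label{t-ex}
For every $c\in\cT$ there is exactly one weak solution with initial datum $c$. Conversely, every weak solution has an initial datum in $\cT$.
\end{theorem}

Next we extend the composition of \cite{MR1} to functions without any regularity. A {\it corner} of $J$ is a point $\al$ where $b(\al)=J'_+(\al)-J'_-(\al)>0$. A {\it facet} of $\vfi$ is a maximal open interval on which $\vfi$ is a.e.\ equal to one corner. Facets are disjoint, and they are bounded because $\vfi-s$ is periodic.

\begin{definition}
Let $\vfi-s\in L^\infty(S)$. If $s$ lies in no facet, we put
$$(\partial J\comp\vfi)(s)=\operatorname*{ess\,lim\,sup}_{y\to s}J'_-(\vfi(y)).$$
On each facet, $\partial J\comp\vfi$ is the affine function which interpolates these values at the two endpoints.
\end{definition}

For a facet of a J-regular function this reproduces the four cases of \cite[Definition 2.3]{MR1}.

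\begin{definition}\label{d-ac}
A weak solution is {\it almost classical} if there is a countable set $N\subset(0,\infty)$ such that the following holds for \underline{every} $t>0$.

(a) $\La(\cdot,t)$ is Lipschitz, $\Om=\partial J\comp(\La_s+s)$ is a Lipschitz selection of $\partial J(\La_s+s)$, and $V=\Om_s$ belongs to $BV(S)$.

(b) Let $\Sigma(t)$ be the countable set of jumps of $V(\cdot,t)$. At every $s\notin\Sigma(t)$,
\begin{equation}\label{ac}
\frac{\partial^+\La}{\partial t}(s,t)=\frac{\partial}{\partial s}\big[\partial J\comp(\La_s+s)\big](s,t),
\end{equation}
where both sides are classical pointwise derivatives, the left one being taken from the right in time.

(c) If $t\notin N$, then the time derivative in (\ref{ac}) is two-sided.
\end{definition}

In \cite{MR1} the set $N$ is finite and $\vfi$ stays J-regular. These two properties are special to the data considered there. Both fail for the square with suitable $C^\infty$ data, see \S\ref{s-ex}. Here is our main result.

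\begin{theorem}\label{t-main}
Let $J$ satisfy (\ref{H}). Then every weak solution of (\ref{eq}) is almost classical. The function $t\mapsto\TV(V(t))$ is nonincreasing, and
\begin{equation}\label{bv}
\TV(V(t))\le C\Big(1+\frac{1+\|\La_s(\tau)\|_2}{t-\tau}\Big)\qquad\hbox{for }0<\tau<t.
\end{equation}
If $\La_0\in H^1(S)$, then $\tau=0$ is allowed. At every $t>0$ each corner $\al$ has a facet of length at least $b(\al)/\|V(t)\|_\infty$.
\end{theorem}

The order $1/(t-\tau)$ in (\ref{bv}) is optimal for every $J$, see \S\ref{s-ex}.

We turn to the qualitative behavior. Let $T_{cx}$ be the infimum of those $T>0$ for which $\vfi(\cdot,t)$ is nondecreasing for all $t\ge T$. For $c\in\cT$ we set
$$T_0=\sup_{n\ge1}\frac{\log^+|c_n|}{n^2}<\infty .$$

\begin{theorem}\label{t-cx}
There is an absolute constant $C_0$ such that every weak solution satisfies
$$T_0-\log(1+\pi)\le T_{cx}\le T_*:=T_0+C_0 .$$
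Moreover, $\frac12\le V\le\frac32$ for $t\ge T_*$.
\end{theorem}

In particular, $T_{cx}\le\log^+\|\La_0\|_1+C_0$, regardless of the number of facets. Let $J^*$ be the Legendre transform of $J$. The {\it minimal solutions} are
$$\bar\La(s,t)=J^*(s)-\tfrac12s^2+t+A,\qquad A\in\bR,$$
and their angle is $\bfi=(J^*)'$. We define a measure $\nu$ on $S$, of mass $2\pi$, and a number $\la_J$ by
$$\int_S\eta\,d\nu=\int_0^{2\pi}\eta(J'(p))\,dp,\qquad
\la_J=\inf\Big\{\int_S(\eta')^2:\ \eta\in H^1(S),\ \int_S\eta\,d\nu=0,\ \int_S\eta^2d\nu=1\Big\}.$$

\begin{theorem}\label{t-rate}
We have $\la_J\ge4/\pi^2$. Let $\La$ be a weak solution and let $\bar\La$ be the minimal solution with the same mean. If $\la_J=\infty$, then $\La=\bar\La$ for $t\ge T_*$. Otherwise, for $t\ge T_*+3$,
\begin{equation}\label{rate}
\|\La(t)-\bar\La(t)\|_\infty+\|\vfi(t)-\bfi\|_1+\|V(t)-1\|_\infty\le Ce^{-\la_J(t-T_*-3)} .
\end{equation}
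For every $J$ with $\la_J<\infty$ there is a solution for which each of the three terms stays above a positive multiple of $e^{-\la_Jt}$.
\end{theorem}

We call $J$ {\it polygonal} if it is piecewise linear with finitely many corners per period. A facet is {\it curved} if $V\ne0$ on it. Let $K(t)$ be the number of curved facets per period.

\begin{corollary}\label{c-pol}
Let $J$ be polygonal and let $b_0$ be the smallest jump of $J'$.

(a) For every $t>0$ the number $K(t)$ is finite, $V=0$ outside the curved facets, and $\Sigma(t)$ consists of some of their endpoints. If $\La_0\in L^2(S)$, then
$$K(t)\le\frac1{b_0}\Big(2\pi+\frac{\sqrt{2\pi}\,\|\La_0-\bar\La(0)\|_2}{t}\Big).$$

(b) For $t\ge T_*$ the angle is an increasing step function with exactly one facet for each corner. A solution which is not minimal at time $T_*$ never becomes minimal.

(c) For the square, $\la_J=8/\pi^2$.
\end{corollary}

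Part (b) sharpens the alternative in \cite[Theorem 5.2]{MR1}: the minimal solution is reached either by time $T_*$ or not at all.

\section{Existence of solutions}\label{s3}

\subsection{The gradient flow and minimal solutions}

We put $u=\La-t$ and
$$E(u)=\int_S\tfrac12u_s^2+g(u_s+s)\,ds\quad\hbox{for }u\in H^1(S),\qquad E=+\infty\hbox{ elsewhere in }L^2(S).$$
The integrand equals $J(u_s+s)-su_s-\frac12s^2$, so $E$ is convex and lower semicontinuous. On $H^1$ it is the composition of $\partial_s$ with a continuous convex integral functional on $L^2$. The chain rule for subdifferentials shows that $-v\in\partial E(u)$ if and only if
\begin{equation}\label{sub}
u\in H^1(S)\ \hbox{ and }\ v=\Om_s-1\ \hbox{ for a selection $\Om$ of $\partial J(u_s+s)$ with }\Om-s\in H^1(S).
\end{equation}
The function $\bar u=J^*(s)-\frac12s^2=\sup_p\{-\frac12(p-s)^2-g(p)\}$ is periodic, and $\Om=s$ is a selection of $\partial J(\bfi)$. Hence $\bar u+A$ minimizes $E$, and $\bar\La$ solves (\ref{eq}). We set
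\begin{equation}\label{I}
I(u)=E(u)-E(\bar u)=\int_0^{2\pi}\int_{\bfi(s)}^{\vfi(s)}(J'(p)-s)\,dp\,ds .
\end{equation}
Since $E(\bar u)\le E(0)$ and $g$ has bounded oscillation by (\ref{pi}), we have $\frac12\|u_s\|_2^2\le I(u)+C$.

We use the following standard facts \cite[Chapters III and IV]{Br}. For $u_0\in L^2(S)$ the problem $u_t\in-\partial E(u)$, $u(0)=u_0$, has a unique solution in $C([0,\infty);L^2)$ which is locally Lipschitz on $(0,\infty)$. Writing $I(t)=I(u(t))$, we have:

\smallskip
(B1) For every $t>0$ the right derivative $u_t^+$ exists in $L^2$, and $-u_t^+$ is the element of $\partial E(u(t))$ of least norm. This norm is nonincreasing in $t$, and $u$ is differentiable at its continuity points.

(B2) $I$ is locally absolutely continuous and $I'=-\|u_t\|_2^2$. For every $A\in\bR$,
$$\|u_t^+(t)\|_2\le\|u_0-\bar u-A\|_2/t,\qquad I(t)\le\|u_0-\bar u-A\|_2^2/(2t).$$

(B3) $u(t)=\lim_{k\to0^+}R_k^{[t/k]}u_0$ in $L^2$, where $R_k=(\mathrm{id}+k\,\partial E)^{-1}$.

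\smallskip
By (\ref{sub}), $u+t$ is a weak solution. Any weak solution is continuous in $L^2$ for $t>0$. Testing the difference of two of them with itself shows that their $L^2$ distance is nonincreasing. Therefore every weak solution coincides on $[\tau,\infty)$, $\tau>0$, with the gradient flow started from its value at $\tau$.

\subsection{The proof of the general existence result}

\begin{proof}[Proof of Theorem \ref{t-ex}]
For a weak solution, $u_t=u_{ss}+(\Om-\vfi)_s$. By (\ref{pi}),
\begin{equation}\label{mode}
|\hat u_n'+n^2\hat u_n|\le\pi|n| .
\end{equation}
So $\hat u_n(t)$ has a limit $c_n$ as $t\to0^+$, the mean of $u$ is constant, and
\begin{equation}\label{duh}
|\hat u_n(t)-e^{-n^2t}c_n|\le\pi\min\{|n|^{-1},|n|t\}\qquad(n\ne0).
\end{equation}
It follows that $e^{-n^2t}c_n$ is bounded in $n$ for each $t>0$, that is, $c\in\cT$. Let $e^{t\Delta}c=\sum_n e^{-n^2t}c_ne^{ins}$. Summing the squares in (\ref{duh}) we get
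\begin{equation}\label{rho}
\|u(t)-e^{t\Delta}c\|_2\le\rho(t),
\end{equation}
where $\rho$ is an absolute, bounded, nondecreasing function with $\rho(0^+)=0$.

Two solutions with the same datum are at distance at most $2\rho(\tau)$ at time $\tau$, and hence at all later times. Letting $\tau\to0$ gives uniqueness.

Given $c\in\cT$, let $u^\tau$ be the gradient flow on $[\tau,\infty)$ with $u^\tau(\tau)=e^{\tau\Delta}c$. By (\ref{rho}), $\|u^\tau(t)-e^{t\Delta}c\|_2\le\rho(t)$. So for $\tau'<\tau$ the distance between $u^{\tau'}$ and $u^\tau$ is at most $\rho(\tau)$ on $[\tau,\infty)$. The limit as $\tau\to0$ is a gradient flow on each $[\de,\infty)$, $\de>0$, and it satisfies (\ref{rho}). It is the required solution.
\end{proof}

\section{The regularization and the semi-discretization}\label{s4}

\subsection{A linear estimate}

The next lemma is the core of the paper. Its constants do not involve upper or lower bounds on the coefficient $a$.

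\begin{lemma}\label{l-lin}
Let $a>0$ and $V$ be smooth on $S\times[0,\infty)$ and let $V_t=(aV_s)_s$. Denote by $\bar V$ the mean of $V$, and for $h>0$ put
$$G(t)=\int_S\frac{V^2}{a}\,ds,\qquad\Ga=\int_0^hG\,dt .$$
Then $\TV(V(t))$ is nonincreasing for $t>0$, and
\begin{align}
\TV(V(h))&\le48\big(\sqrt\Ga/h+|\bar V|\big),\label{lin1}\\
\TV\big(V|V|(h)\big)&\le\sqrt{2\Ga}\,\|V(0)-\bar V\|_2/h .\label{lin2}
\end{align}
\end{lemma}

\begin{proof}
For $\mu\ne\bar V$ let $Z(\mu,t)$ be the number of zeros of $V(\cdot,t)-\mu$. By Angenent's theorem \cite{An}, $Z(\mu,t)$ is finite and nonincreasing for $t>0$, and it drops strictly across each time at which there is a multiple zero. Thus $\TV(V)=\int Z\,d\mu$, $\TV(V_+)=\int_0^\infty Z\,d\mu$ and $\TV(V|V|)=\int2|\mu|Z\,d\mu$ are nonincreasing. The energy identity gives $\iint aV_s^2\le\frac12\|V(0)-\bar V\|_2^2$, so
$$h\TV\big(V|V|(h)\big)\le2\int_0^h\!\!\int_S|V||V_s|\le2\sqrt\Ga\,\Big(\int_0^h\!\!\int_SaV_s^2\Big)^{1/2}$$
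yields (\ref{lin2}).

To prove (\ref{lin1}), let $\ka=\sqrt\Ga/h+|\bar V|$, which we may assume positive. By the symmetry $V\mapsto-V$, it suffices to show that $\TV(V_+(h))\le24\ka$. For $\mu>0$ let $n(\mu,t)$ be the number of components $B$ of $\{V(\cdot,t)>\mu\}$. We put $m(B)=\int_B(V-\mu)\,ds$ and call $B$ {\it light} if $\ka m(B)<\mu^2$. Let
$$y_\mu(t)=\sum_B\min\Big\{\frac{\ka m(B)}{\mu^2},1\Big\},\qquad
d_\mu(t)=\frac1{\mu^2}\sum_{B\ {\rm light}}\ \sum_{x\in\partial B}a|V_s|(x,t),$$
$$Y=\int_0^\infty y_\mu\,d\mu,\qquad D=\int_0^\infty d_\mu\,d\mu,\qquad
P=\int_0^\infty n\,d\mu=\tfrac12\TV(V_+)+\min_SV_+ .$$

{\it Step 1.} We claim that
\begin{equation}\label{st1}
Y(t_2)+\ka\int_{t_1}^{t_2}D\,dt\le Y(t_1)\qquad\hbox{for }0<t_1<t_2 .
\end{equation}
It is enough to prove this for $y_\mu$ and $d_\mu$ with a fixed $\mu\ne\bar V$. There are only finitely many times in $[t_1,t_2]$ at which $V-\mu$ has a multiple zero. Between them the endpoints of the components move smoothly, and
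$$\frac d{dt}m(B)=\int_B(aV_s)_s\,ds=-\sum_{x\in\partial B}a|V_s|(x,t).$$
So $y_\mu$ is locally Lipschitz there and $y_\mu'\le-\ka d_\mu$ a.e.

Let $t_*$ be an exceptional time, with components $B_1,\dots,B_k$. Choose closed arcs $B_i'\subset B_i$ such that the integral of $(V(t_*)-\mu)_+$ outside their union is as small as we wish. For $t$ near $t_*$ each $B_i'$ lies in one component of $\{V(t)>\mu\}$. Since $x\mapsto\min\{x,1\}$ is subadditive, we obtain $\limsup_{t\to t_*}y_\mu(t)\le y_\mu(t_*)$.

For $t<t_*$ close to $t_*$, different arcs $B_i'$ lie in different components. Otherwise $V(t)>\mu$ on an arc joining $B_i'$ to $B_j'$, and $V>\mu$ at the ends of this arc during $[t,t_*]$. The minimum principle would then give $V(t_*)>\mu$ on the whole arc, so $B_i=B_j$. Therefore $\liminf_{t\to t_*^-}y_\mu(t)\ge y_\mu(t_*)$. Thus $y_\mu$ has no upward jumps, and (\ref{st1}) follows.

{\it Step 2.} We bound $Y$ from above. At most $n(2\mu,t)$ components satisfy $\max_BV>2\mu$. They contribute at most $\int_0^\infty n(2\mu,t)\,d\mu=P/2$ to $Y$. The other components contribute at most
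$$\ka\int_{\{V>0\}}\int_{V/2}^V\frac{V-\mu}{\mu^2}\,d\mu\,ds\le2\pi(1-\log2)\ka\le2\ka .$$
Hence
\begin{equation}\label{st2}
Y\le2\ka+P/2 .
\end{equation}

{\it Step 3.} We bound $P$ from above. A component which is not light contributes $1$ to $y_\mu$. The component $B=S$ occurs only for $\mu<\min V\le\ka$. For a regular value $\mu$, every other component has two endpoints, and these are not shared with another component. By the area formula,
$$\int_0^\infty\sum_{x:\,V(x,t)=\mu}\frac{\mu^2}{a|V_s|}\,d\mu\le G(t).$$
So, by the Cauchy--Schwarz inequality, the integral in $\mu$ of the number of endpoints of light components is at most $\sqrt{DG}$. Consequently $P\le Y+\ka+\frac12\sqrt{DG}$. Together with (\ref{st2}) this gives
\begin{equation}\label{st3}
P\le6\ka+\sqrt{DG},\qquad Y\le5\ka+\tfrac12\sqrt{DG}.
\end{equation}

{\it Step 4.} Let $z=Y-5\ka$ and suppose that $z(h/2)>0$. By (\ref{st1}) and (\ref{st3}), $1/z$ is positive and nondecreasing on $(0,h/2]$, and $(1/z)'\ge\ka D/z^2\ge4\ka/G$ a.e. Therefore
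$$\frac1{z(h/2)}\ge4\ka\int_0^{h/2}\frac{dt}G\ge\frac{\ka h^2}\Ga\ge\frac1\ka .$$
So in all cases $Y(h/2)\le6\ka$, and (\ref{st1}) yields $\int_{h/2}^hD\,dt\le6$. Finally,
$$\frac h4\TV(V_+(h))\le\int_{h/2}^hP\,dt\le3\ka h+\sqrt{6\Ga}\le6\ka h .\qedhere$$
\end{proof}

\subsection{The regularization}

\begin{lemma}\label{l-reg}
Let $u$ be the gradient flow with $u_0\in H^1(S)$. Then, for every $h>0$,
\begin{align}
\TV(u_t^+(h))&\le48\Big(1+h^{-1}\sqrt{2\pi h+\tfrac12\|u_{0,s}\|_2^2}\Big),\label{reg1}\\
\|u_t^+(2)\|_\infty&\le C\sqrt{I(u_0)(1+I(u_0))}.\label{reg2}
\end{align}
\end{lemma}

\begin{proof}
Let $\varrho_\ep$ be a standard mollifier and $J_\ep=\frac12p^2+(1-\ep)g*\varrho_\ep$. Then $J_\ep''$ is smooth, periodic and at least $\ep$. The corresponding energy satisfies $|E_\ep-E|\le\de_\ep$ on $H^1$, where $\de_\ep\to0$. By \cite{LSU}, the gradient flow $u^\ep$ of $E_\ep$ with datum $u_0*\varrho_\ep$ is smooth. Adding the subgradient inequalities for $u$ and $u^\ep$ gives $\frac d{dt}\|u^\ep-u\|_2^2\le4\de_\ep$. So $u^\ep(t)\to u(t)$ in $L^2$ for every $t$.

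Put $a=J_\ep''(u^\ep_s+s)$ and $V^\ep=u_t^\ep+1=a(u^\ep_{ss}+1)$. Then $V^\ep_t=(aV^\ep_s)_s$, the mean of $V^\ep$ is $1$, and
$$\frac d{dt}\frac12\|u_s^\ep\|_2^2=-\int_SV^\ep u^\ep_{ss}\,ds=2\pi-\int_S\frac{(V^\ep)^2}a\,ds .$$
Thus $\int_0^hG\,dt\le2\pi h+\frac12\|u_{0,s}\|_2^2$. By Lemma \ref{l-lin}, the right-hand side of (\ref{reg1}) bounds $\TV(u_t^\ep(t))$ for all $t\ge h$. It therefore bounds the variation of $(u^\ep(h+k)-u^\ep(h))/k$. We let $\ep\to0$ and then $k\to0^+$. Lower semicontinuity gives (\ref{reg1}).

Since $\|u_t^\ep\|_2$ is nonincreasing, for $t\ge1$ we have
$$\|V^\ep(t)-1\|_2^2\le E_\ep(u^\ep(0))-\inf E_\ep\le I(u_0)+o(1).$$
The function $V^\ep(\cdot,t)$ takes the value $1$, and $|x-1|\le2\big|x|x|-1\big|$ for all real $x$. Hence $\|V^\ep-1\|_\infty\le\TV(V^\ep|V^\ep|)$. For $t\in[2,3]$ we apply (\ref{lin2}) on $[t-1,t]$, where $\Ga\le I(u_0)+C$. Passing to the limit as before gives (\ref{reg2}).
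\end{proof}

\subsection{The semi-discretization}

For the pointwise equation we need a bound with constant one, which we get from the implicit scheme.

\begin{lemma}\label{l-semi}
Let $-v\in\partial E(u_0)$ and $v\in BV(S)$. Then the gradient flow from $u_0$ satisfies, for $t\ge0$ and $h>0$,
$$\TV(u(t+h)-u(t))\le h\TV(v).$$
In particular, $\TV(u_t^+(t))\le\TV(v)$ for $t>0$.
\end{lemma}

\begin{proof}
We first show that $\TV(R_kf_1-R_kf_2)\le\TV(f_1-f_2)$. By mollification and the continuity of $R_k$ in $L^2$, we may take $f_1,f_2$ smooth. Let $f=f_1-f_2$ and $z=R_kf_1-R_kf_2$. By (\ref{sub}), $z-k\theta_s=f$, where $\theta$ is the difference of the two selections. Thus $\theta\in H^2(S)$, $\theta z_s\ge0$ and $z_s-k\theta_{ss}=f_s$.

On a component $B$ of $\{\theta>0\}$ we have $z_s\ge0$ and $\int_B\theta_{ss}\le0$, so $\int_B|z_s|\le\int_B|f_s|$. The set $\{\theta<0\}$ is treated in the same way. On $\{\theta=0\}$ we have $z_s=f_s$ a.e. This proves the contraction.

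Since $u_0=R_k(u_0-kv)$, we get $\TV(R_k^{j+1}u_0-R_k^ju_0)\le k\TV(v)$ for every $j\ge0$. We sum over $[t/k]\le j<[(t+h)/k]$ and use (B3).
\end{proof}

\section{Analysis of solutions}\label{s5}

\subsection{Facet formation}

\begin{lemma}\label{l-comp}
Let $-v$ be the element of least norm in $\partial E(u)$, and let $\Om$ be as in (\ref{sub}). Then $\Om=\partial J\comp\vfi$. At each endpoint of a facet with value $\al$, the function $\Om$ equals $J'_-(\al)$ or $J'_+(\al)$.
\end{lemma}

\begin{proof}
The function $\Om$ is continuous, so $\vfi$ is locally bounded by (\ref{pi}). For every $s$,
$$\operatorname*{ess\,lim\,sup}_{y\to s}J'_-(\vfi(y))\le\Om(s)\le\operatorname*{ess\,lim\,inf}_{y\to s}J'_+(\vfi(y)).$$
Suppose that a number $\om$ lies strictly between the two outer terms. Then $J'_-(\vfi)<\om<J'_+(\vfi)$ a.e.\ near $s$. Only one value of $\vfi$ can have this property, and it is a corner. So $s$ lies in a facet. Hence $\Om=\partial J\comp\vfi$ outside the facets.

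On a facet and its translates we may replace $\Om$ by its affine interpolant. The result is again a selection. Unless $\Om$ was already affine there, this lowers $\|\Om_s-1\|_2$. So $\Om$ is affine on each facet.

At an endpoint $s$ we have $\Om(s)\in\partial J(\al)$ by continuity. If $\Om(s)$ were an interior point of $\partial J(\al)$, then $\vfi=\al$ a.e.\ near $s$, contrary to the maximality of the facet.
\end{proof}

Thus a facet $F$ with value $\al$ moves with speed $0$ or $\pm b(\al)/|F|$.

\subsection{Proof of Theorem \ref{t-main}}

Fix $t>0$. By (B1) and Lemma \ref{l-comp}, $u_t^+=V-1$, where $V=\partial_s(\partial J\comp\vfi)$. Lemma \ref{l-reg}, applied with initial time $\tau$, gives (\ref{bv}). In particular $V$ is bounded, and part (a) of Definition \ref{d-ac} holds. By Lemma \ref{l-semi}, $\TV(V(t))$ is nonincreasing.

Let $s\notin\Sigma(t)$. Then $\Om$ is differentiable at $s$, with derivative $V(s,t)$. The continuous functions $V_h=(\La(t+h)-\La(t))/h$ converge to $V=V(t)$ in $L^2$ as $h\to0^+$. By Lemma \ref{l-semi}, applied with initial time $t$,
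\begin{equation}\label{strict}
\limsup_{h\to0}\TV(V_h)\le\TV(V).
\end{equation}
Given $\de>0$, choose a closed arc $B$ centered at $s$ with $|DV|(B)<\de$. Lower semicontinuity of the variation on the open set $S\setminus B$, combined with (\ref{strict}), shows that $|DV_h|(B)<\de$ for small $h$. So $V$ and $V_h$ both oscillate by less than $\de$ on $B$. Their means over $B$ converge, hence $\limsup_h|V_h(s)-V(s)|\le2\de$. This proves (b).

Let $N$ be the countable set of times at which one of the monotone functions $\|V(t)-1\|_2$ and $\TV(V(t))$ is discontinuous. For $t\notin N$ the backward difference quotients converge to $V(t)$ in $L^2$, by (B1). Their variation is at most $\TV(V(t-h))$, by Lemma \ref{l-semi}, so they satisfy (\ref{strict}). The same argument now proves (c).

Finally, $\Om(\cdot,t)$ is continuous and maps $\bR$ onto $\bR$. For each corner $\al$ it therefore crosses the interior of $\partial J(\al)$ on some interval. This interval lies in a facet, and its length is at least $b(\al)/\|V\|_\infty$. \qed

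\subsection{Convexification}

\begin{proof}[Proof of Theorem \ref{t-cx}]
Let $T=T_0+1$. Since $|e^{-n^2T}c_n|\le e^{-n^2}$ for $n\ne0$ and $|\bar u_s|\le\pi$, estimate (\ref{rho}) gives $\|u(T)-\bar u-A\|_2\le C$ for a suitable $A$. By (B2), $I(T+h)\le C/h$. By (\ref{reg2}), we can choose an absolute $C_0$ such that
\begin{equation}\label{small}
I(t)\le1,\qquad\|V(t)-1\|_\infty\le\tfrac12\qquad\hbox{for }t\ge T_*=T_0+C_0 .
\end{equation}
For such $t$ the selection $\Om$ is strictly increasing, so $\vfi$ is nondecreasing.

Conversely, suppose that $\vfi(\cdot,t)$ is nondecreasing. Then $u_{ss}+1$ is a nonnegative measure of mass $2\pi$, so $n^2|\hat u_n(t)|\le1$. By (\ref{duh}), $e^{-n^2t}|c_n|\le1+\pi$ for all $n\ge1$. This implies $t\ge T_0-\log(1+\pi)$.
\end{proof}

\subsection{Asymptotic behavior}

Put $\ep(t)=\|V(t)-1\|_\infty$ and consider a time at which $\ep(t)\le\frac12$. Then $\Om(\cdot,t)$ has a Lipschitz inverse $\om\mapsto\om+\psi(\om)$, with $\psi$ periodic. In the variable $\om$ the velocity is $U=1/(1+\psi')$.

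For a.e.\ $(s,p)$ the inequality $\vfi(s)>p$ is equivalent to $s>J'(p)+\psi(J'(p))$, and $\bfi(s)>p$ is equivalent to $s>J'(p)$. Hence, for locally bounded $k$ with $k(s+2\pi,p+2\pi)=k(s,p)$, Fubini's theorem gives
\begin{equation}\label{fub}
\int_0^{2\pi}\int_{\bfi(s)}^{\vfi(s)}k\,dp\,ds=-\int_0^{2\pi}\int_{J'(p)}^{J'(p)+\psi(J'(p))}k\,ds\,dp .
\end{equation}
We take $k=1$, then $k=J'(p)-s$, and we also compute the unsigned area between the two graphs. Recalling (\ref{I}), we obtain
\begin{equation}\label{id}
\int_S\psi\,d\nu=0,\qquad I=\frac12\int_S\psi^2d\nu,\qquad\|\vfi-\bfi\|_1=\int_S|\psi|\,d\nu\le\sqrt{4\pi I}.
\end{equation}
Since $U-1=-U\psi'$ and $ds=d\om/U$, we also have, for a.e.\ such time,
\begin{equation}\label{dis}
-I'=\|V-1\|_2^2=\int_SU(\psi')^2d\om .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t-rate}]
{\it Step 1.} If $\int\eta\,d\nu=0$, then
$$\int_S\eta^2d\nu\le\frac{2\pi}4(\operatorname{osc}\eta)^2\le\frac{2\pi}{16}\Big(\int_S|\eta'|\Big)^2\le\frac{\pi^2}4\int_S(\eta')^2 .$$
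So $\la_J\ge4/\pi^2$, which is a classical inequality of Lyapunov type. If $\la_J=\infty$, then (\ref{id}) gives $\vfi=\bfi$ for $t\ge T_*$. From now on $\la=\la_J<\infty$.

{\it Step 2.} By (\ref{id}) and (\ref{dis}),
\begin{equation}\label{ode}
I'\le-2\la(1-\ep(t))I .
\end{equation}
By (\ref{small}), this first gives $I(t)\le e^{-\la(t-T_*)}$. Then (\ref{reg2}) yields $\ep(t)\le Ce^{-\la(t-T_*-2)/2}$ for $t\ge T_*+2$. Hence $2\la\int_{T_*}^\infty\ep\,dt\le2\la+C$. Returning to (\ref{ode}), we find
$$I(t)\le Ce^{-2\la(t-T_*-1)}.$$
Now (\ref{rate}) follows from (\ref{reg2}), (\ref{id}) and $\|\La-\bar\La\|_\infty\le\|\vfi-\bfi\|_1$.

{\it Step 3.} It remains to show that the rate is attained. The infimum defining $\la$ is achieved by some $\eta$, because $H^1(S)$ embeds compactly in $C(S)$. We have $-\eta''=\la\eta\nu$, so $\eta'\in BV(S)$. For small $\de>0$ let $\Om_0$ be the inverse of $\om\mapsto\om+\de\eta(\om)$, and let $\vfi_0=\bfi\circ\Om_0$. By (\ref{fub}) with $k=1$, the function $\vfi_0-s$ has mean zero, so $\vfi_0=u_{0,s}+s$ with $u_0$ periodic. Moreover, $\Om_0$ is a selection of $\partial J(\vfi_0)$, and $\TV(\Om_0')=O(\de)$.

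By Lemma \ref{l-semi}, $\ep(t)\le\TV(V(t))\le\frac14$ for all $t>0$, if $\de$ is small. Thus (\ref{id}) and (\ref{ode}) give
$$I(0)=\tfrac12\de^2,\qquad I(t)\le I(0)e^{-3\la t/2}.$$

Let $\Phi(p)=\int_0^p\eta(J'(q))\,dq$, a periodic function. By (\ref{fub}),
$$M(t):=\int_S\psi\eta\,d\nu=-\int_S\big(\Phi(\vfi)-\Phi(\bfi)\big)ds,\qquad M(0)=\de .$$
For small $\sigma>0$ the function $J+\sigma\Phi$ satisfies (\ref{H}), and $\Om+\sigma\eta(\Om)$ is a selection of its subdifferential at $\vfi$. We apply the chain rule for convex functionals \cite[Lemme 3.3]{Br} to the energies of $J+\sigma\Phi$ and of $J$ along $u(t)$, and subtract. This shows that $M$ is absolutely continuous and
$$M'=\int_S\eta'(\Om)V(V-1)\,ds=\int_S\eta'(U-1)\,d\om=-\la M+\int_S\eta'U(\psi')^2d\om .$$
In the last step we used $U-1=-\psi'+U(\psi')^2$. By (\ref{dis}) the last integral is at most $\|\eta'\|_\infty|I'|$ in absolute value. Also
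$$\int_0^\infty e^{\la t}|I'|\,dt\le I(0)+\la\int_0^\infty e^{\la t}I\,dt\le3I(0).$$
So $e^{\la t}M(t)\ge\de-\frac32\|\eta'\|_\infty\de^2\ge\de/2$ for small $\de$. Hence $2I(t)\ge M(t)^2\ge\frac14\de^2e^{-2\la t}$.

Finally, $\|V-1\|_2^2\ge\la I$ by (\ref{id}) and (\ref{dis}), while $\|\La(t)-\bar\La(t)\|_2^2\ge2I(t+1)$ by (B2). This bounds all three terms in (\ref{rate}) from below.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-pol}]
(a) By Lemma \ref{l-comp}, $\Om$ changes by $\pm b(\al)$ on each curved facet, so $b_0K(t)\le\|V(t)\|_1<\infty$. Outside the curved facets, the continuous function $\Om$ takes values in the discrete set of slopes of $J$, so it is locally constant. The bound on $K(t)$ follows from $\|V\|_1\le2\pi+\sqrt{2\pi}\|u_t^+\|_2$ and (B2).

(b) For $t\ge T_*$ we have $V>0$, so the curved facets fill $S$ up to finitely many points. Since $\vfi$ is nondecreasing, each corner has exactly one facet. The measure $\nu$ has finitely many atoms, located at the slopes of $J$, and $\psi$ is affine between them. Hence $\int(\psi')^2\le C_J\int\psi^2d\nu$, with $C_J$ depending only on $J$. By (\ref{dis}), $I'\ge-3C_JI$. So $I(T_*)>0$ implies $I(t)>0$ for all $t>T_*$.

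(c) Here $\nu$ has atoms of mass $\pi/2$ at the points $k\pi/2$, and the minimizer is affine between them. So $\la_J$ is $(2/\pi)^2$ times the first positive eigenvalue of the Laplacian on the cycle with four vertices. That eigenvalue is $2$.
\end{proof}

\section{Appendix}

\subsection{Examples}\label{s-ex}

{\bf The order $1/t$ is optimal.} Let $J$ be arbitrary, $\La_0=M\cos ns$ and $t=n^{-2}$. By (\ref{mode}) and (\ref{duh}),
$$|\hat V_n(t)|\ge\frac{Mn^2}{2e}-2\pi n .$$
For $M=100/n$ the data are bounded in $H^1$, and $\TV(V(t))\ge2\pi n|\hat V_n|\ge1/t$. For $M=1$ and large $n$ the data are bounded in $L^\infty$, and $\|V(t)\|_1\ge2\pi|\hat V_n|\ge1/t$. If $J$ is polygonal, the latter gives $K(t)\ge1/(t\max b)$. So the order of the bounds in (\ref{bv}) and in Corollary \ref{c-pol}(a) cannot be improved.

\medskip\noindent{\bf J-regularity and finiteness of $N$ may fail.} Let $J$ be the square. Take a smooth $\vfi_0$ with $\vfi_0(s+\frac\pi2)=\vfi_0(s)+\frac\pi2$ and $\vfi_0=s$ near the multiples of $\frac\pi4$. We require that $\vfi_0-\frac\pi4$ be odd about $s=\frac\pi4$, and that $\frac\pi4\le\vfi_0\le\frac\pi2$ on $[\frac\pi4,\frac\pi2]$. On $[0,\frac\pi2]$ let $f(s)=\int_{\pi/4}^s(\vfi_0-\frac\pi4)$, and define $\tau(t)$ by
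$$\int_0^{\pi/2}(\tau(t)-f)_+\,ds=\frac{\pi t}2 .$$
As long as $\tau<f(\frac\pi2)$, the solution is the $\frac\pi2$-periodic extension of $\La=\La_0+(\tau(t)-f)_+$. Indeed, let $\Om$ increase affinely from $0$ to $\frac\pi2$ on the interval $\{f<\tau\}$ and be constant on either side of it. This is a selection, and $\La_t=\Om_s$, because $\dot\tau=\frac\pi2/|\{f<\tau\}|$.

Now let $\vfi_0$ have infinitely many facets in $(\frac{3\pi}8,\frac{7\pi}{16})$. They are all present for small $t>0$, so $\vfi(t)$ is not J-regular. They are then absorbed at distinct times, and $\dot\tau$ jumps at each of these times. So $N$ is infinite.

\subsection{Other nonlinearities and boundary conditions}

The proof of Theorem \ref{t-main} also applies to the Dirichlet problem of \cite{MR2}. With almost classical solutions understood as in Definition \ref{d-ac}, the convexity of the data assumed in \cite[Theorem 3]{MR2} is not needed. We make no claim on the length of the exceptional set in space-time, which enters the definition used there.

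\begin{proposition}
Let $W:\bR\to\bR$ be convex and let $u_0$ be Lipschitz on $[0,\pi]$. Let $u$ solve $u_t\in(\partial W(u_x))_x$ with initial datum $u_0$ and boundary values $u_0(0)$, $u_0(\pi)$. Extend $u(\cdot,t)$ to $\bR$ by point reflections in the endpoints of its graph. Then (a)--(c) of Definition \ref{d-ac} hold for $u$ with $\Om=\partial W\comp u_x$, where $\Om$ is understood to be constant if $u(\cdot,t)$ is affine. Moreover,
$$\TV(u_t^+(t))\le C\|u_{0,x}\|_{L^2(0,\pi)}/t .$$
\end{proposition}

\begin{proof}
The extended datum is $\sigma x$ plus a $2\pi$-periodic function, for some constant $\sigma$. Let $R=\|u_{0,x}\|_\infty$. We change $W$ outside $[-R-1,R+1]$, and add a linear function, so that it stays convex and $W(p)-\frac12p^2$ becomes periodic with a large period. We then consider the gradient flow of $\int_SW(w_x+\sigma)$ and put $u=w+\sigma x$.

The regularized solutions satisfy $|u^\ep_x|\le R$ by the maximum principle, so the change of $W$ has no effect on the equation. The equation is invariant under the point reflections. By uniqueness $u$ keeps these symmetries, and thus it solves the Dirichlet problem, whose solution is unique by monotonicity.

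The proofs of (\ref{reg1}), of Lemmas \ref{l-semi} and \ref{l-comp}, and of (a)--(c) now apply with $u_x$ in place of $u_s+s$ and $\Om_x$ in place of $\Om_s-1$. In Lemma \ref{l-lin} we have $\bar V=0$ and $\Ga\le\frac12\|u_{0,x}\|_2^2$, which gives the estimate.
\end{proof}

\end{document}
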